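\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Singh's Conjecture}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\frm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\wedgetwo}{{\textstyle\bigwedge^2}}

\title[Second order operators on hypersurfaces]{Second order differential operators \\ on strongly Euler homogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

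\begin{abstract}
Singh's strengthening of Nakai's conjecture predicts that every singular hypersurface in characteristic zero carries a differential operator of order two which is not a sum of products of two first order operators.
We prove this for all strongly Euler homogeneous hypersurfaces, with no restriction on the dimension or codimension of the singular locus.
The hypothesis is only needed at the general point of one component of that locus.
A second argument covers further cases, including hypersurfaces whose Jacobian scheme is generically Gorenstein.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth affine variety over a field $k$ of characteristic zero, every differential operator is built from functions and vector fields.
Whether this property characterizes smoothness is an old problem.
We use the following terminology.
(For notation, see Section~\ref{sec notation}.)

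\begin{dfn}[New operators and Euler homogeneity]
Let $X \subset W$ be a hypersurface in a smooth $k$-variety.
\begin{itemize}
\item For a $k$-algebra $R$, let $\Diff^q(R)$ be the module of $k$-linear differential operators of order $\le q$.
Let $\diff^q(R)$ be the submodule spanned by the products of $q$ operators of order $\le 1$.
\item Let $Z \subset X$ be an irreducible closed subset, with generic point $\eta$.
We say that $X$ has a \emph{new second order operator along $Z$} if
\[ \diff^2(\cO_{X,\eta}) \ne \Diff^2(\cO_{X,\eta}). \]
The same inequality then holds at every point of $Z$, and on every affine open set meeting $Z$.
\item We say that $X$ is \emph{strongly Euler homogeneous} at a closed point $x$ if a local equation $f$ satisfies $\theta(f) = f$ for some vector field $\theta$ vanishing at $x$, cf.~\cite[Def.~2.7]{Wal17}.
If no point is specified, this is required at all closed points of $X$.
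\end{itemize}
\end{dfn}

Nakai's conjecture, as formulated in~\cite{Sin86, LXZ25}, asserts that a finitely generated $k$-algebra $R$ is regular if $\diff^q(R) = \Diff^q(R)$ for all $q$.
Mount and Villamayor~\cite{MV73} proved it for irreducible curves.
By work of Becker and of Rego~\cite{Reg77} it implies the Lipman--Zariski conjecture, to which a counterexample has recently been announced~\cite{OAI26}.
For hypersurfaces, Singh~\cite{Sin86} proposed in 1986 that order two should already detect the singularities.

\begin{conj}
If $R = k[x_1, \dots, x_N]/(f)$ satisfies $\diff^2(R) = \Diff^2(R)$, then $R$ is regular.
\end{conj}

Singh proved this for plane curves.
Later work has treated isolated singularities of various kinds: Brieskorn singularities (Brumatti--Veloso, Xiao--Yau--Zuo), homogeneous singularities (Yau--Zhu--Zuo), weighted homogeneous fewnomials and cusps (Xiao--Yau--Zhu--Zuo), and singularities of modality at most two (Li--Xiao--Zuo).
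We refer to~\cite{LXZ25} for the last result and for a survey of the others.
See also~\cite{DJM+22} for the operators of low order on cones over smooth plane curves.

Two obstacles arise when the singularities are not isolated.
\begin{itemize}
\item The singularities of the transversal slices may vary in moduli.
Then $X$ is not locally a product, and it has vector fields which no single slice sees.
A new operator on a slice might well be generated by these.
\item The usual construction in the weighted homogeneous case uses cofactors of the Hessian matrix, and it depends on the Jacobian ideal being a complete intersection.
In a family, the derivatives with respect to the parameters enlarge that ideal and destroy this property.
\end{itemize}
Our first main result deals with both difficulties.

\begin{thm}[Strongly Euler homogeneous hypersurfaces] \label{main euler}
Let $X$ be a hypersurface in a smooth variety over a field of characteristic zero, and let $Z$ be an irreducible component of its singular locus.
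Assume that $X$ is strongly Euler homogeneous at a Zariski dense set of closed points of $Z$.
Then $X$ has a new second order operator along $Z$.

In particular, the conjectures of Singh and Nakai hold for all strongly Euler homogeneous hypersurfaces.
\end{thm}

Our second main result makes no homogeneity assumption.
To state it, let $(S, \frm)$ be the local ring of the ambient variety at the generic point of $Z$.
Let $f \in S$ be an equation of $X$, and let $J \subset S$ be the ideal generated by $f$ and all its partial derivatives.

\begin{thm}[Conditions on the Jacobian scheme] \label{main socle}
Let $X$ be a hypersurface in a smooth variety over a field of characteristic zero, and let $Z$ be an irreducible component of its singular locus.
Assume one of the following:
\begin{enumerate}
\item\label{socle.1} The ring $S/J$ is Gorenstein.
\item\label{socle.2} We have $\frm \cdot (J : \frm)^2 \not\subset J^2 + (f)$.
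\end{enumerate}
Then $X$ has a new second order operator along $Z$.
In case~(\ref{socle.1}), the module $\Diff^2(S/(f)) / \diff^2(S/(f))$ has length at least $\dim S$.
\end{thm}

\subsection*{Further results in this paper}

Here are some situations to which Theorem~\ref{main euler} applies.

\begin{cor}[Special cases] \label{special}
Let $X \subset W$ and $Z$ be as in Theorem~\ref{main socle}, without assuming (\ref{socle.1}) or~(\ref{socle.2}).
Then $X$ has a new second order operator along $Z$ in each of the following cases.
\begin{enumerate}
\item\label{special.1} We have $k = \mathbb C$, and $X$ is reduced and either locally quasi-homogeneous or of linear Jacobian type.
\item\label{special.2} We have $k = \mathbb C$, and there is a smooth morphism $W \to B$ to a smooth variety, dominant and generically finite on $Z$, such that the fibre of $X \to B$ through a general point of $Z$ has a quasi-homogeneous singularity there.
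\item\label{special.3} There is an integer $d$ with $f \in \frm^d \subset J$.
\end{enumerate}
\end{cor}

In~(\ref{special.2}), the dimension of the fibres and the number of moduli are arbitrary.

\subsection*{Scope of results}

We do not prove Singh's conjecture in full.
What remains is the case where, along every component of the singular locus, $f$ is a minimal generator of $J$ and both conditions of Theorem~\ref{main socle} fail.
Section~\ref{sec examples} explains why the proof of Theorem~\ref{main euler} does not apply to minimal generators.
It also shows that our invariant cannot be computed on slices, and that Theorem~\ref{main socle} covers hypersurfaces which are not strongly Euler homogeneous.

\subsection*{Outline of proof}

\subsubsection*{Step 1: An invariant}

A first order operator preserving the ideal $(f)$ also preserves $(f^2)$.
The failure of a second order operator to do so is measured by an element of $J/(J^2 + (f))$.
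In Section~\ref{sec invariant} we show that the values of this invariant form exactly the middle cohomology of the complex
\[ S/J \xrightarrow{\ f\ } J/J^2 \xrightarrow{\ f \wedge\ } \wedgetwo (J/J^2). \]
It therefore suffices to prove that this complex is not exact.

\subsubsection*{Step 2: Rigidity}

Strong Euler homogeneity gives $f \in \frm J$.
If $J/J^2$ were free over $S/J$, the classical rigidity of Koszul homology would finish the proof.
In Section~\ref{sec rigidity} we prove the required statement for an arbitrary module of finite length.
We deform $f$ to a generic element and observe that exactness would make the cokernel Cohen--Macaulay.
That property is unaffected by nilpotent changes of the deformation parameters, and such a change moves $f$ to zero.

\subsubsection*{Step 3: Explicit cycles}

For Theorem~\ref{main socle}, we write down cycles of the above complex.
They come from elements of the tensor square of $S/J$ which are annihilated by the ideal of the diagonal (Section~\ref{sec socle}).

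\section{Notation and conventions} \label{sec notation}

\subsection*{Hypersurfaces}

The field $k$ has characteristic zero.
A hypersurface is an effective Cartier divisor $X$ in a smooth $k$-variety $W$.
It need not be reduced.
We fix an irreducible component $Z$ of the singular locus of $X$, with generic point $\eta$, and we set $(S, \frm) = \cO_{W,\eta}$ and $R = \cO_{X,\eta} = S/(f)$.

Choose $x_1, \dots, x_N \in S$ whose differentials form a basis of $\Omega_{S/k}$, and let $\partial_1, \dots, \partial_N$ be the dual derivations.
We write
\[ f_i = \partial_i f, \qquad J = (f, f_1, \dots, f_N). \]
Here $N = \dim W$, so the derivatives in the directions along $Z$ are included.
By the Jacobian criterion, $J$ is $\frm$-primary.
It is nonzero, hence $J/J^2 \ne 0$.

\subsection*{Differential operators}

We use the standard facts from~\cite[\S16]{EGA}.
For algebras essentially of finite type over $k$, the formation of $\Diff^q$ commutes with localization.
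The $S$-module $\Diff^q(S)$ is free on the monomials of degree $\le q$ in the $\partial_i$.
Every $P \in \Diff^q(R)$ is induced by an operator $\tilde P \in \Diff^q(S)$ with $\tilde P(fS) \subset fS$.
We call $\tilde P$ a \emph{lift} of $P$.
It is unique modulo $f \cdot \Diff^q(S)$.

\subsection*{Exterior squares}

For a module $M$ over a ring $A$ and an element $u \in M$, set
\[ H(u, M) = \big\{ g \in M \bigm| u \wedge g = 0 \text{ in } \wedgetwo M \big\} \big/ Au. \]
If $I$ is an ideal in a $k$-algebra and $a, g, h \in I$, then in $\wedgetwo I$ we have
\[ a (g \wedge h) = g (a \wedge h) = h (a \wedge g) = a (h \wedge g). \]
As $2$ is invertible, $I$ annihilates $\wedgetwo I$.
Hence $\wedgetwo I = \wedgetwo (I/I^2)$, and we identify these two modules.

\section{An invariant of second order operators} \label{sec invariant}

Singh showed that on a hypersurface, every admissible symbol of order two comes from an operator~\cite[Thm.~2.13]{Sin86}.
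Formula~\eqref{operator} below is an explicit form of his result.

\begin{prp}[The invariant] \label{invariant}
There is a surjective $R$-linear map
\[ \gamma \colon \Diff^2(R) / \diff^2(R) \longrightarrow H(f, J/J^2), \qquad \gamma(P) = \frac{\tilde P(f^2)}{2f} \mod J^2 + (f), \]
where $\tilde P$ is any lift of $P$.
\end{prp}

\begin{proof}
The proof is divided into three steps.

\emph{Step 1: The formula is well defined.}
Since $\tilde P$ preserves $(f)$, the quotient $\tilde P(f^2)/2f$ lies in $S$.
Replacing $\tilde P$ by $\tilde P + fP'$ changes it by $P'(f^2)/2$.
This belongs to $J^2 + (f)$, because $P'$ has order at most two.

A lift of a first order operator has the form $a + \delta$, where $a \in S$ and $\delta$ is a derivation with $\delta(f) \in (f)$.
Such an operator preserves $(f^2)$, and so does a product of two of them.
Hence $\gamma$ vanishes on $\diff^2(R)$.

\emph{Step 2: The values are cycles.}
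Write the second order part of $\tilde P$ as $\sum \sigma_{ij} \partial_i \partial_j$, with $\sigma_{ij} = \sigma_{ji}$.
For all $h \in S$,
\begin{equation} \label{leibniz}
\tilde P(fh) = f \tilde P(h) + h \tilde P(f) - fh \tilde P(1) + 2 \sum_{i,j} \sigma_{ij} f_j \, \partial_i h.
\end{equation}
Taking $h = x_i$, we find elements $v_i \in S$ with
\begin{equation} \label{symbol}
\sum_j \sigma_{ij} f_j = v_i f \qquad \text{for } 1 \le i \le N.
\end{equation}
Taking $h = f$ and using $\tilde P(f) \in (f)$, we then get
\begin{equation} \label{value}
\gamma(P) \equiv \sum_i v_i f_i \mod J^2 + (f).
\end{equation}
This element lies in $J$.
By the symmetry of $\sigma$, in $\wedgetwo J$ we have
\[ f \wedge \sum_i v_i f_i = \sum_i (v_i f) \wedge f_i = \sum_{i,j} \sigma_{ij} \, f_j \wedge f_i = 0. \]

\emph{Step 3: Surjectivity.}
Let $g \in J$ satisfy $f \wedge g = 0$.
After subtracting a multiple of $f$, we may write $g = \sum_{i=1}^N w_i f_i$.
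Let $F$ be the free $S$-module with basis $e_0, \dots, e_N$.
Map it onto $J$ by $e_0 \mapsto f$ and $e_i \mapsto f_i$, and let $L$ be the kernel.
The kernel of $\wedgetwo F \to \wedgetwo J$ is $L \wedge F$.
Therefore
\[ e_0 \wedge \sum_{i=1}^N w_i e_i = \sum_{i=0}^N \ell_i \wedge e_i \qquad \text{for some } \ell_i = \sum_{j=0}^N \ell_{ij} e_j \in L. \]
Comparing coefficients gives $\ell_{ij} = \ell_{ji}$ and $\ell_{i0} - \ell_{0i} = w_i$ for $1 \le i, j \le N$.
For these indices, set $\sigma_{ij} = -\ell_{ij}$ and $v_i = \ell_{i0}$.
Then $\sigma$ is symmetric, and~\eqref{symbol} holds because $\ell_i \in L$.
Define
\begin{equation} \label{operator}
\tilde P(h) = \sum_{i,j} \partial_i \big( \sigma_{ij} \, \partial_j h \big) - \sum_i v_i \, \partial_i h.
\end{equation}
By~\eqref{symbol},
\[ \tilde P(f) = \sum_i \partial_i (v_i f) - \sum_i v_i f_i = f \sum_i \partial_i v_i. \]
Now~\eqref{leibniz} shows that $\tilde P$ preserves $(f)$, so it induces some $P \in \Diff^2(R)$.
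Finally, since $\ell_0 \in L$,
\[ \sum_{i=1}^N v_i f_i = \sum_{i=1}^N w_i f_i + \sum_{i=1}^N \ell_{0i} f_i = g - \ell_{00} f. \]
By~\eqref{value}, $\gamma(P)$ is the class of $g$.
\end{proof}

\section{Rigidity for modules of finite length} \label{sec rigidity}

The next theorem is the main ingredient in the proof of Theorem~\ref{main euler}.
For free modules, it is a special case of the rigidity of Koszul homology, due to Auslander and Buchsbaum.
Dividing a module by a generic element, as we do below, is a device familiar from the theory of generic Bourbaki ideals~\cite{SUV03}.

\begin{thm}[Rigidity] \label{rigidity}
Let $(A, \frm_A)$ be an Artinian local ring containing a field, and let $M \ne 0$ be a finitely generated $A$-module.
Then $H(u, M) \ne 0$ for every $u \in \frm_A M$.
\end{thm}

\begin{proof}
Assume that $H(u, M) = 0$.

\emph{Step 0: Setup.}
Choose a coefficient field $K \subset A$ and generators $e_1, \dots, e_r$ of $M$.
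Write $u = \sum \theta_i e_i$ with $\theta_i \in \frm_A$.
Let $\Lambda$ be the localization of $A[t_1, \dots, t_r]$ at the maximal ideal $(\frm_A, t_1, \dots, t_r)$, and set
\[ s_i = t_i + \theta_i. \]
We have $A[t] = A[s]$ and $(\frm_A, t) = (\frm_A, s)$.
So $\Lambda$ contains the two regular local rings $B = K[t]_{(t)}$ and $B' = K[s]_{(s)}$, both of dimension $r$.
As $\frm_A$ is nilpotent,
\[ \Lambda = A \otimes_K B = A \otimes_K B'. \]
In particular, $M_\Lambda = M \otimes_A \Lambda$ is free of rank $n = \dim_K M$ over each of $B$ and $B'$.
Put $\tilde u = \sum s_i e_i \in M_\Lambda$ and consider the complex
\begin{equation} \label{deformed}
\Lambda \xrightarrow{\ \alpha\ } M_\Lambda \xrightarrow{\ \beta\ } \big( \wedgetwo M \big) \otimes_A \Lambda, \qquad \alpha(1) = \tilde u, \quad \beta(g) = \tilde u \wedge g.
\end{equation}
Let $C = \coker \alpha$.
Since $\tilde u \in (s) M_\Lambda$, we have
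\begin{equation} \label{fibre}
C / (s) C = M.
\end{equation}
In particular, $C \ne 0$.

\emph{Step 1: $C$ is free over $B$.}
Regard~\eqref{deformed} as a complex of finite free $B$-modules.
Let $a$ and $b$ be the ranks of $\alpha$ and $\beta$ over the fraction field of $B$.
Let $a_0$ and $b_0$ be their ranks modulo $(t)$.
Then $a_0 \le a$ and $b_0 \le b$, while $a + b \le n$ because $\beta \alpha = 0$.

Modulo $(t)$, the element $\tilde u$ becomes $u$.
The assumption $H(u, M) = 0$ therefore says that $a_0 + b_0 = n$.
It follows that $a = a_0$.
Thus $C$ is generated by $n - a_0$ elements over the domain $B$ and has rank $n - a_0$.
So it is free.

\emph{Step 2: $C$ is free over $B'$.}
By Step~1, the sequence $t_1, \dots, t_r$ is $C$-regular.
Hence $C$ is a maximal Cohen--Macaulay module over the $r$-dimensional local ring $\Lambda$.
Every system of parameters of $\Lambda$ is then $C$-regular~\cite[Thm.~2.1.2]{BH98}.
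This applies to $s_1, \dots, s_r$.
So the finite $B'$-module $C$ has depth $r$, and it is free by the Auslander--Buchsbaum formula.

\emph{Step 3: Conclusion.}
By~\eqref{fibre}, the rank of $C$ over $B'$ is $n$.
Consequently $M_\Lambda \to C$ is a surjection between free $B'$-modules of the same rank, hence an isomorphism.
This means that $\sum s_i e_i = 0$ in $M \otimes_K B'$.
As the $s_i$ are linearly independent over $K$, all $e_i$ vanish.
This contradicts $M \ne 0$.
\end{proof}

\section{Proof of Theorem~\ref{main euler} and Corollary~\ref{special}} \label{sec euler}

We first record the algebraic form of the result.

\begin{prp}[Criterion at the generic point] \label{criterion}
If $f \in \frm J$, then $X$ has a new second order operator along $Z$.
\end{prp}

\begin{proof}
Apply Theorem~\ref{rigidity} to $A = S/J$, $M = J/J^2$ and the class $u$ of $f$.
We obtain $H(f, J/J^2) \ne 0$, and Proposition~\ref{invariant} gives the claim.
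\end{proof}

In the rest of this section we shrink $W$ around $\eta$, so that it is affine and $f$ is a global equation of $X$.
Let $\mathcal J \subset \cO_W$ be the ideal sheaf generated by $f$ and its derivatives, and let $\mathcal I_Z$ be the ideal sheaf of $Z$ with its reduced structure.

\subsection{Proof of Theorem~\ref{main euler}}

The coherent $\cO_Z$-module $\mathcal J / \mathcal I_Z \mathcal J$ is free on a dense open subset of $Z$.
Its fibre at a closed point $x$ is $\mathcal J_x / \frm_x \mathcal J_x$.
If $X$ is strongly Euler homogeneous at $x$, then $f$ vanishes in this fibre.
By assumption this happens on a dense subset of the integral scheme $Z$.
Hence $f$ also vanishes in the generic fibre $J / \frm J$, and Proposition~\ref{criterion} applies.

For the last assertion, note that the equality $\diff^2 = \Diff^2$ for the coordinate ring of an affine hypersurface passes to all its local rings.
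If the hypersurface is strongly Euler homogeneous, its singular locus must then be empty. \qed

\subsection{Proof of Corollary~\ref{special}}

In case~(\ref{special.1}), we have $f \in \frm_x \mathcal J_x$ in the analytic local ring at each point $x \in X$.
For locally quasi-homogeneous hypersurfaces this is Euler's identity.
For those of linear Jacobian type, see~\cite[Prop.~4.3]{LZ25}.
By faithful flatness, the same holds in the algebraic local ring.
Writing $f = \theta(f) + af$ with $\theta$ and $a$ vanishing at $x$, and dividing by $1 - a$, we see that $X$ is strongly Euler homogeneous.

In case~(\ref{special.2}), let $\mathcal J' \subset \mathcal J$ be generated by $f$ and its derivatives along the fibres of $W \to B$.
The generic fibre of $X \to B$ is smooth wherever $X$ is regular, since the characteristic is zero.
Thus $\mathcal J'_\eta$ is $\frm$-primary.
After shrinking $W$ and $B$, we may assume the following:
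\begin{itemize}
\item Both are affine, $V(\mathcal J') = Z$, and $Z \to B$ is \'etale.
\item The hypothesis on the fibres holds at every closed point of $Z$.
\item The coordinate ring $\mathcal A$ of $V(\mathcal I_Z \mathcal J')$ is a free module over $\cO(B)$ (generic freeness).
\end{itemize}
For a closed point $b \in B$, the ring $\mathcal A \otimes k(b)$ is the product of the Artinian rings $\cO_{W_b, x} / \frm_x \mathcal J'$, where $x$ runs over the points of $Z$ above $b$.
By Euler's identity, $f$ vanishes in each factor.
As this holds for all $b$, we get $f = 0$ in $\mathcal A$.
Hence $f \in \frm J$.

In case~(\ref{special.3}), let $y_1, \dots, y_c$ be a regular system of parameters of $S$.
In characteristic zero, the $\mathrm dy_i$ are part of a basis of $\Omega_{S/k}$.
So there is a derivation $\theta \in \frm \Der_k(S)$ with $\theta(y_i) = y_i$ for all $i$.
Writing $f = \sum_{|\nu| = d} a_\nu y^\nu$, we get
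\[ \theta(f) - d \cdot f = \sum \theta(a_\nu) y^\nu \in \frm^{d+1} \subset \frm J. \]
Since $\theta(f) \in \frm J$, we again have $f \in \frm J$.
In the last two cases, we conclude by Proposition~\ref{criterion}. \qed

\section{Proof of Theorem~\ref{main socle}} \label{sec socle}

\subsection{Cycles coming from the diagonal}

Let $K$ be a field of characteristic zero and $I \subset Q = K[y_1, \dots, y_c]$ an ideal.
In $Q \otimes_K Q = K[y, y']$, set
\[ z_i = y_i - y_i', \qquad I_1 = I \otimes_K Q, \qquad I_2 = Q \otimes_K I. \]
Let $\mu \colon Q \otimes_K Q \to Q$ be the multiplication map.

\begin{prp}[Explicit cycles] \label{cycles}
Let $p \in I$ be a polynomial all of whose partial derivatives lie in $I$.
Let $\Delta \in Q \otimes_K Q$, and assume that for every $1 \le l \le c$,
\[ z_l \Delta = G_l - G_l' \qquad \text{with } G_l \in I_1 \text{ and } G_l' \in I_2. \]
Then the elements $g_l = \mu(G_l) = \mu(G_l') \in I$ have the following properties:
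\begin{enumerate}
\item\label{cycles.1} $p \wedge g_l = 0$ in $\wedgetwo I$.
\item\label{cycles.2} $\partial g_l / \partial y_j \equiv \delta_{jl} \, \mu(\Delta) \mod I$.
\end{enumerate}
\end{prp}

\begin{proof}
We have $I_1 \cap I_2 = I \otimes_K I$.
Define
\[ \pi \colon I_1 \cap I_2 \longrightarrow \wedgetwo I, \qquad \pi(a \otimes b) = a \wedge b, \]
where the exterior square is taken over $Q$.
This map vanishes on $z_i (I_1 \cap I_2)$ for all $i$.
For $a \in I_1$ and $b \in I_2$, it satisfies $\pi(ab) = \mu(a) \wedge \mu(b)$.

By the assumption on $p$,
\[ p_1 = p(y) - \sum_i z_i \frac{\partial p}{\partial y_i}(y) \in I_1 \qquad \text{and} \qquad p_2 = p(y') \in I_2. \]
Both elements are mapped to $p$ by $\mu$.
By Taylor's formula, $p_1 - p_2 = \sum c_{ij} z_i z_j$ for some polynomials $c_{ij}$.
Fix $l$, and consider
\[ E = p_1 G_l' - G_l p_2 \in I_1 \cap I_2. \]
Then $\pi(E) = 2 \, p \wedge g_l$, so we need to show that $\pi(E) = 0$.
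The elements
\[ V_j = z_j G_l - z_l G_j = z_j G_l' - z_l G_j' \]
lie in $I_1 \cap I_2$.
We compute
\begin{align*}
E & = (p_1 - p_2) G_l - p_1 (G_l - G_l') \\
& = \sum_{i,j} c_{ij} z_i (V_j + z_l G_j) - p_1 z_l \Delta \\
& = \sum_{i,j} c_{ij} z_i V_j + z_l E', \qquad \text{where } E' = \sum_{i,j} c_{ij} z_i G_j - p_1 \Delta \in I_1.
\end{align*}
This identity shows that $z_l E' \in I_2$.
In $(Q \otimes_K Q)/I_2 = (Q/I)[y]$, the element $z_l$ is monic in $y_l$ and hence a nonzerodivisor.
So $E' \in I_1 \cap I_2$.
It follows that $E \in \sum_i z_i (I_1 \cap I_2)$, which proves~(\ref{cycles.1}).

For~(\ref{cycles.2}), note that $\partial / \partial y_j'$ preserves $I_1$ and that $\partial / \partial y_j$ preserves $I_2$.
Therefore, modulo $I$,
\[ \frac{\partial g_l}{\partial y_j} = \mu \Big( \frac{\partial G_l}{\partial y_j} + \frac{\partial G_l}{\partial y_j'} \Big) \equiv \mu \Big( \frac{\partial (G_l - G_l')}{\partial y_j} \Big) = \mu \Big( \frac{\partial (z_l \Delta)}{\partial y_j} \Big) = \delta_{jl} \, \mu(\Delta). \qedhere \]
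\end{proof}

\subsection{Passing to a polynomial ring}

Choose a coefficient field $K$ of the completion $\hat S$ which contains $k$, and write $\hat S = K[[y_1, \dots, y_c]]$, where $c = \dim S$.
The restriction of $\partial / \partial y_i$ to $S$ is a $k$-derivation $S \to \hat S$.
It is thus an $\hat S$-linear combination of $\partial_1, \dots, \partial_N$.
Hence $\partial f / \partial y_i \in J \hat S$.

Set $Q = K[y]$ and $I = Q \cap J \hat S$.
As $J$ is $\frm$-primary, we have $Q/I = S/J$ and $I/I^2 = J/J^2$.
Let $p \in Q$ be a truncation of $f$ at a sufficiently high order.
Then $p$ and $f$ have the same class in $I/I^2$, and the partial derivatives of $p$ lie in $I$.
By Proposition~\ref{invariant}, it suffices to show that $H(p, I/I^2)$ is nonzero, and of dimension at least $c$ over $K$ in case~(\ref{socle.1}).

\subsection{The Gorenstein case}

We use the Casimir element of a Frobenius algebra, as in the theory of trace functions of Scheja and Storch~\cite{SS75}.
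Since $A = Q/I$ is Gorenstein, there is a linear form $\lambda \colon A \to K$ such that the pairing $(a, b) \mapsto \lambda(ab)$ is nondegenerate.
Let $a_\nu, b_\nu \in Q$ represent dual bases of $A$, and put $\Delta = \sum a_\nu \otimes b_\nu$.

The pairing identifies $A \otimes_K A$ with $\operatorname{End}_K(A)$.
Under this identification, $\Delta$ becomes the identity, and multiplication by $z_l$ becomes the commutator with $y_l$.
Hence $z_l \Delta \in I_1 + I_2$, and Proposition~\ref{cycles} yields classes $g_1, \dots, g_c \in H(p, I/I^2)$.
Furthermore $\mu(\Delta) \notin I$, because
\[ \lambda(\mu(\Delta)) = \sum_\nu \lambda(a_\nu b_\nu) = \dim_K A \ne 0. \]
Each $\partial / \partial y_j$ maps $I^2 + (p)$ into $I$.
By Proposition~\ref{cycles}(\ref{cycles.2}), the $g_l$ are therefore linearly independent over $K$ modulo $I^2 + (p)$.
This proves case~(\ref{socle.1}).

\subsection{Products of socle elements}

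Let $a, b \in I : (y_1, \dots, y_c)$, and put $\Delta = a \otimes b$.
Proposition~\ref{cycles} applies with $G_l = y_l a \otimes b$ and $G_l' = a \otimes y_l b$.
It shows that $p \wedge y_l ab = 0$.
The elements $y_l ab$ generate $\frm (J : \frm)^2 \hat S$.
In case~(\ref{socle.2}), one of them lies outside $I^2 + (p)$ and so defines a nonzero class in $H(p, I/I^2)$.
This finishes the proof of Theorem~\ref{main socle}. \qed

\section{Examples and limits of the method} \label{sec examples}

In the first two examples, $W$ is an affine space with coordinates $y_1, \dots, y_c$ and $t_\nu$, and $Z = \{ y = 0 \}$.
Thus $S = K[y]_{(y)}$ with $K = k(t)$.
We write $J_0 \subset J$ for the ideal generated by the $\partial f / \partial y_i$.

\begin{exm}[Slices do not suffice]
Let $f = \sum_{|\nu| = d} t_\nu y^\nu$ be the universal form of degree $d \ge 3$.
Then $f \in \frm J_0$, so Theorem~\ref{main euler} applies, and $J = J_0 + \frm^d$.
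The ring $S/J_0$ is a graded complete intersection with socle in degree $\rho = c(d - 2)$.
Assume that $\rho \ge 2d - 1$.

Let $P \in \Diff^2(R)$ be $K$-linear, that is, an operator along the slices $t = \text{const}$.
Step~2 in the proof of Proposition~\ref{invariant} shows that $\gamma(P)$ comes from $H(f, J_0/J_0^2)$.
The latter is the Koszul cohomology group
\[ H^1(y; S/J_0) \cong \Tor_{c-1}^S(S/J_0, K). \]
By the Koszul resolution of $S/J_0$, its classes are represented by elements $\sum w_i \, \partial f / \partial y_i$ with $\deg w_i = (c - 1)(d - 2)$.
These have degree $\rho + 1 \ge 2d$, so they lie in $J^2$.
Hence $\gamma(P) = 0$ for every operator along the slices.
The operators produced by our proof must involve differentiation in the moduli directions.
\end{exm}

\begin{exm}[Beyond Euler homogeneity]
Let $d \ge 3$ and $c \gg d$, and set
\[ f = y_1^d + \dots + y_c^d + h, \qquad h = \sum_{|\nu| = d + 1} t_\nu y^\nu. \]
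We have $\sum y_i \, \partial f / \partial y_i = d \cdot f + h$, and $J = J_0 + \frm^{d+1}$.
The associated graded ring of $S/J_0$ is $K[y]/(y_1^{d-1}, \dots, y_c^{d-1})$, in which the squarefree monomials are linearly independent.
So $h \notin J_0 + \frm^{d+2}$, and therefore $f \notin \frm J$.
Thus $X$ is not strongly Euler homogeneous at the general point of $Z$.

On the other hand, $\frm^{2d+1} \subset \frm (J : \frm)^2$.
In $S/(J_0 + \frm^{2d+2})$, the image of $\frm^{2d+1}$ has dimension at least $\binom c{2d+1}$.
The image of $J^2 + (f)$ is generated by $h$, which is annihilated by $\frm^{d+1}$.
So this image has dimension at most $\binom{c+d}d$.
For $c \gg d$ the first number is larger, and Theorem~\ref{main socle}(\ref{socle.2}) applies.
\end{exm}

\begin{exm}[Sharpness of Theorem~\ref{rigidity}]
The assumption that $A$ is Artinian cannot be dropped: for $A = k[[x, y]]$, $M = A^2$ and $u = (x, y)$, we have $H(u, M) = 0$.
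This is why we work at a generic point of the singular locus.

Neither can the assumption $u \in \frm_A M$ be dropped, since $H(u, M) = 0$ whenever $u$ is part of a basis of a free module.
When $f$ is a minimal generator of $J$, a proof of Singh's conjecture by way of Proposition~\ref{invariant} would therefore have to use further properties of the Jacobian ideal, as Section~\ref{sec socle} does in two cases.
\end{exm}

\begin{thebibliography}{DJM+22}

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

\bibitem[DJM+22]{DJM+22}
R.~N. Diethorn, J.~Jeffries, C.~Miller, N.~Packauskas, J.~Pollitz, H.~Rahmati, and S.~Vassiliadou, \emph{Resolutions of differential operators of low order for an isolated hypersurface singularity}, arXiv:2209.13110, 2022.

\bibitem[EGA]{EGA}
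A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967).

\bibitem[LXZ25]{LXZ25}
R.~Li, Z.~Xiao, and H.~Zuo, \emph{The Nakai Conjecture for isolated hypersurface singularities of modality $\le 2$}, arXiv:2502.04672, 2025.

\bibitem[LZ25]{LZ25}
X.~Liao and X.~Zhang, \emph{A syzygy rank characterization of strongly Euler homogeneity for projective hypersurfaces}, arXiv:2510.04482, 2025.

\bibitem[MV73]{MV73}
K.~R. Mount and O.~E. Villamayor, \emph{On a conjecture of Y.~Nakai}, Osaka J. Math. \textbf{10} (1973), 325--327.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Reg77]{Reg77}
C.~J. Rego, \emph{Remarks on differential operators on algebraic varieties}, Osaka J. Math. \textbf{14} (1977), 481--486.

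\bibitem[SS75]{SS75}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[SUV03]{SUV03}
A.~Simis, B.~Ulrich, and W.~V. Vasconcelos, \emph{Rees algebras of modules}, Proc. London Math. Soc. \textbf{87} (2003), 610--646.

\bibitem[Sin86]{Sin86}
B.~Singh, \emph{Differential operators on a hypersurface}, Nagoya Math. J. \textbf{103} (1986), 67--84.

\bibitem[Wal17]{Wal17}
U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287; arXiv:1504.07164.

\end{thebibliography}

\end{document}
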